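\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{True trees are dense: the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every planar continuum is a Hausdorff limit of true
trees. We show that every continuum in the unit disk is within $\eps$ of a
trivalent true tree with $\exp((\pi^2/4+o(1))\eps^{-2})$ edges, and that
the constant $\pi^2/4$ is best possible, even if all true trees are
allowed. For each individual continuum, we also describe the least size of
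an approximating trivalent tree, up to a polynomial factor, in terms of
Green functions.
\end{abstract}

\maketitle

\section{Introduction}

A nonconstant polynomial $p$ with no critical values other than $\pm1$ is
known as a Shabat polynomial, and $T=p^{-1}([-1,1])$ is known as a true
tree. Its vertices are the preimages of $\pm1$, and it has $\deg p$ edges.
These are the trees of Grothendieck's theory of {\it dessins d'enfants}.
Proving a conjecture of Eremenko, Bishop \cite{Bishop} showed that true
trees are dense among planar continua for the Hausdorff distance $d_H$.
His trees have vertices of degree at most $4$. Ivrii, Lin, Rohde and Sygal
\cite{ILRS} gave a second proof, which uses finite pieces of the infinite
trivalent tree. How many edges does such an approximation need? As far as
we know, no bound has appeared. In this paper we find the sharp
exponential rate.

By a continuum we mean a compact, connected subset of $\C$ with more than
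one point. We write $|X|$ for the area of $X$ and $X[r]$ for its closed
$r$-neighborhood. A tree is {\it trivalent} if all its vertices have degree
$1$ or $3$; it then has an odd number of edges. Let $N(K,\eps)$ be the least
number of edges of a true tree $T$ with $d_H(T,K)\le\eps$, and let
$N_3(K,\eps)$ be the same minimum over trivalent true trees.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for
$0<\eps<1$.
\begin{enumerate}
\item[(a)] If $K\subset\overline\D$ is a continuum and $n$ is any odd
integer with
$$ \log n\ \ge\ \frac{\pi}{4}\,\frac{|K[\eps]|}{\eps^2}+C\eps^{-11/6},$$
then there is a Shabat polynomial of degree $n$ whose tree is trivalent,
and whose tree and set of critical points are both within Hausdorff
distance $\eps$ of $K$.
\item[(b)] There is an arc $K\subset\overline\D$ with
$\log N(K,\eps)\ge \pi^2/(4\eps^2)-C/\eps$.
\end{enumerate}
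Consequently, taking suprema over all continua $K\subset\overline\D$,
$$\lim_{\eps\to0}\ \eps^2\sup_K\log N(K,\eps)
=\lim_{\eps\to0}\ \eps^2\sup_K\log N_3(K,\eps)=\frac{\pi^2}{4}.$$
\end{thm}

We deduce part (a) from an inequality that holds for every continuum $L$.
Let $G_L$ be the Green function, with pole at $\infty$, of the unbounded
component of $\C\setminus L$. Extend it by zero to the rest of the plane,
and put
$$A_L(t)=|\{z: G_L(z)\le t\}|.$$

\begin{thm}\label{area}
For every continuum $L$ and every odd $n\ge3$ there is a trivalent true
tree $T$ with $n$ edges such that
$$d_H(T,L)\le C\sqrt{A_L(1/n)},$$
and every edge of $T$ has diameter at most $C\sqrt{A_L(1/n)}$. The constant
$C$ is absolute.
\end{thm}

If $L$ is a polygonal tree, then $A_L(1/n)\to0$, so this already contains
Bishop's theorem. It also has a converse. Let $M(K,\eps,\delta)$ be the least
integer $m\ge1$ for which some continuum $L$ satisfies $d_H(K,L)\le\eps$ and
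$A_L(1/m)\le\delta^2$. This quantity involves only potential theory.

\begin{thm}\label{each}
For every continuum $K\subset\overline\D$ and $0<\delta\le\eps<1$,
$$N_3(K,\eps+C\delta)\le M(K,\eps,\delta)+2,\qquad
M(K,\eps,\delta)\le C\delta^{-2}N_3(K,\eps),$$
where $C$ is absolute.
\end{thm}

A line segment shows that the factor $\delta^{-2}$ is needed (see Lemma
\ref{green}). The second inequality is false with $N$ in place of $N_3$.
Indeed, the closed disk is approximated by stars with $O(1/\eps)$ edges,
while trivalent trees need $e^{c/\eps}$ edges (Section \ref{lower}). We do
not have an analogue of Theorem \ref{each} for unrestricted degrees, and we
do not determine the second order term in Theorem \ref{main}.

To prove Theorem \ref{area}, we build a combinatorial tree and label its
vertices by complex numbers, so that the labels seen on a walk around the
tree follow a level curve of $G_L$ in the mean square sense (Section
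\ref{circle}). The labels extend to a function on the plane of the true
tree that is nearly holomorphic, and therefore near the identity (Section
\ref{plane}). The idea of attaching small trees to use up excess harmonic
measure comes from \cite{Bishop}, and was developed into quasiconformal
folding in \cite{Folding}. In those papers the comparison map is
quasiconformal. Ours is not injective, and only its energy has to be
estimated; this is why the bound has no logarithmic loss. Section \ref{grid}
finds a good $L$ near a given $K$, and Section \ref{lower} proves the lower
bound.

Bishop and Pilgrim \cite{BP} used the density of true trees to approximate
continua by postcritically finite Julia sets. Rates of approximation
expressed through Green functions are known for lemniscates
\cite{Andrievskii} and for Julia sets \cite{BKS,LY}, where the critical
values are not prescribed. The random triangulation in Section \ref{circle}
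is a form of the weighted randomized search tree of \cite{SA}. For random
triangulations in a M\"obius invariant setting, see \cite{CW}.

\section{Basic estimates for Green functions and true trees}

The letters $c,C$ denote positive absolute constants. We write
$X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Let
$\D^*=\{|\zeta|>1\}$. For a continuum $L$, let
$\Phi_L(\zeta)=\capa(L)\zeta+O(1)$ be the conformal map from $\D^*$ onto the
unbounded component of $\C\setminus L$. Thus
$G_L(\Phi_L(\zeta))=\log|\zeta|$. Recall that $\diam L\le4\capa(L)$.

\begin{lemma}\label{green}
For $t>0$ we have $2\pi t\capa(L)^2\le A_L(t)\le\pi e^{2t}\capa(L)^2$.
Every point where $G_L\le t/2$ is within distance $2\sqrt{A_L(t)}$ of $L$.
\end{lemma}

\begin{proof}
If $\Phi_L(\zeta)=\capa(L)\zeta+\sum_{k\ge0}b_k\zeta^{-k}$, then
$$A_L(t)=\pi e^{2t}\capa(L)^2-\pi\sum_{k\ge1} k|b_k|^2e^{-2kt},$$
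and the first claim follows from this and $A_L(0)\ge0$. If
$G_L(w)\le t/2$ and $d=\dist(w,L)>0$, then $G_L\le t$ on $D(w,d/3)$ by
Harnack's inequality. Hence $\pi d^2/9\le A_L(t)$.
\end{proof}

A counterclockwise walk around a plane tree with $n$ edges visits a cyclic
sequence of vertices $v_0,\dots,v_{2n-1}$, and traverses each edge once in
each direction. Every plane tree has a true form $T=p^{-1}([-1,1])$; see
\cite[\S2]{Bishop} or \cite[\S3.1]{ILRS}. This comes with a conformal map
$f:\D^*\to\C\setminus T$, continuous up to the circle, such that
$f(e^{i\pi j/n})=v_j$. The two arcs of the circle that correspond to one
edge are identified under $f$ by an orientation reversing isometry, and
there are no further identifications away from the vertices. Moving $T$ by
a similarity, we can prescribe the coefficients $\alpha\ne0$ and $\beta$ in
$f(\zeta)=\alpha\zeta+\beta+O(1/\zeta)$.

Let $\E_t=\{\cosh(s+i\phi):0\le s\le t,\ \phi\in\mathbb R\}$, a filled
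ellipse with foci $\pm1$, and let $\E_t^+$ be its right half. Since
$nG_T=G_{[-1,1]}\circ p$,
\begin{equation}\label{ellipse}
\{G_T\le t/n\}=p^{-1}(\E_t).
\end{equation}
From $|1-\cosh(s+i\phi)|=\cosh s-\cos\phi$ we get
$\E_1^+\subset D(1,1.6)$, and also
\begin{equation}\label{im}
|\operatorname{Im}w|\le \sqrt{2|1-w|}\,\sinh t\qquad (w\in\E_t).
\end{equation}

Let $v$ be a vertex of degree $m$ with $p(v)=1$, and let $W_v$ be the
component of $p^{-1}(D(1,2))$ containing $v$. The only possible critical
value in $D(1,2)$ is $1$, so there is a conformal map $\psi_v:\D\to W_v$
with
$$p(\psi_v(x))=1-2x^m.$$
In particular $\psi_v^{-1}(T)$ consists of $m$ radii. If $p(v)=-1$, we
define $W_v$ and $\psi_v$ using $-p$. Similar maps are used in
\cite[\S3.2]{ILRS} to study trees of bounded degree.

\begin{lemma}\label{local}
Let $T$ be a trivalent true tree with $n$ edges, and put $A=A_T(1/(2n))$.
Then every edge has diameter $\lesssim\sqrt A$, and
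$A_T(t/n)\lesssim tA$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Let $S_{m,t}=\{x:1-2x^m\in\E_t^+\}$. For $m\le3$ and $t\le1$ this set lies
in $\{|x|^3\le0.8\}$, where $|\psi_v'|\asymp|\psi_v'(0)|$ by Koebe's
distortion theorem. By (\ref{ellipse}), $\{G_T\le t/n\}$ is the union of
the sets $\psi_v(S_{\deg v,t})$, and these overlap in area zero. Hence
$$A_T(t/n)\asymp\sum_v|S_{\deg v,t}|\,|\psi_v'(0)|^2 .$$
Taking $t=1/2$ gives $\sum_v|\psi_v'(0)|^2\asymp A$. By (\ref{im}), points
of $S_{m,t}$ satisfy $|\sin(m\arg x)|\le2t|x|^{-3/2}$. Integration in polar
coordinates gives $|S_{m,t}|\lesssim t$, which proves the second claim.
For the first, the half of an edge between $v$ and the zero of $p$ has
diameter $\lesssim|\psi_v'(0)|$.
\end{proof}

\section{The construction on the circle}\label{circle}

In this section and the next we fix a continuum $L$ and an odd $n>100$, and
put
$$a=A_L(1/n),\quad \tau=\frac1{3n},\quad F(\zeta)=\Phi_L(e^\tau\zeta),
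\quad\gamma(\theta)=F(e^{i\theta}).$$
The Jordan curve $\gamma$ encloses area at most $a$. Our goal is the
following lemma.

\begin{lemma}\label{labels}
There are a trivalent plane tree with $n$ edges and a complex valued
function $U$ on its vertices such that, for a walk $v_0,\dots,v_{2n-1}$
around the tree,
$$\sum_{j=0}^{2n-1}|U(v_j)-\gamma(\pi j/n)|^2\lesssim a.$$
\end{lemma}

The tree will be grown from the dual of a triangulated polygon. Let
$\nu=\lfloor n/10\rfloor$. For $k\in\Z/\nu\Z$ define
$$\theta_k=\frac{2\pi k}\nu,\quad
I_k=\Big[\theta_k-\frac\pi\nu,\theta_k+\frac\pi\nu\Big],\quad
z_k=\gamma(\theta_k),\quad r_k=\frac{|\gamma'(\theta_k)|}n.$$

\begin{lemma}\label{koebe}
We have $\sum r_k^2\lesssim a$, and $|\gamma'(\theta)|\asymp nr_k$ for
$|\theta-\theta_k|\le2\pi/\nu$. If $j,k$ are distinct and not adjacent,
then $|z_j-z_k|\lesssim|\gamma(s)-\gamma(t)|$ for all $s\in I_j$ and
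$t\in I_k$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto F(e^{i\xi})$ is holomorphic on
$\{\operatorname{Im}\xi<\tau\}$ and injective modulo $2\pi$. As
$1/\nu\asymp\tau$, Koebe's distortion theorem gives the estimate for
$\gamma'$. By the $\frac14$-theorem, for $s\in I_j$ the image of $D(s,\tau)$
contains $D(\gamma(s),cr_j)$. The images of the disks $D(\theta_k,\tau)$
are disjoint and lie in $\{G_L<2\tau\}$, so $\sum r_k^2\lesssim a$. In the
last claim, $t$ lies outside $D(s,\tau)$ modulo $2\pi$. Therefore
$|\gamma(s)-\gamma(t)|\gtrsim r_j$, and likewise
$|\gamma(s)-\gamma(t)|\gtrsim r_k$. Finally,
$|z_j-z_k|\le|\gamma(s)-\gamma(t)|+C(r_j+r_k)$.
\end{proof}

Regard $\Z/\nu\Z$ as the vertex set of a regular $\nu$-gon. For a
triangulation $\Delta$ of this polygon, let $\cost(\Delta)$ be the sum of
$|z_j-z_k|^2$ over all edges $\{j,k\}$ of $\Delta$, sides included.

Any ordering of the vertices determines a triangulation. We start with the
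triangle on the first three vertices. Each later vertex $x$ falls between
two consecutive earlier vertices $v,w$, and we add the triangle $vwx$ on
the base $\{v,w\}$.

\begin{lemma}\label{douglas}
Some ordering gives a triangulation $\Delta$ with
$\cost(\Delta)\lesssim a$.
\end{lemma}

\begin{proof}
Let $\psi$ map $\D$ conformally onto the interior of $\gamma$. Douglas's
formula, which follows by expanding $\psi$ in a power series, gives
\begin{equation}\label{doug}
\int_{\partial\D}\int_{\partial\D}\frac{|\psi(x)-\psi(y)|^2}{|x-y|^2}
\,|dx|\,|dy|=4\pi|\psi(\D)|\le4\pi a .
\end{equation}
Let $\mu_k$ be the length of the arc $J_k=\psi^{-1}(\gamma(I_k))$. Give
the vertices independent exponential random variables with rates $\mu_k$,
and list the vertices in increasing order of these variables.

A diagonal $\{j,k\}$ can belong to $\Delta$ only if, on one of its two
sides, all the intermediate vertices come after both $j$ and $k$. Fix a
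side, and let $s>0$ be the sum of the rates of its intermediate vertices.
The probability of this event is
$$\frac{\mu_j\mu_k}{s+\mu_j+\mu_k}
\Big(\frac1{s+\mu_j}+\frac1{s+\mu_k}\Big)\le2\kappa,\qquad
\kappa=\frac{\mu_j\mu_k}{(s+\mu_j)(s+\mu_k)}.$$
The arcs $J_j$ and $J_k$ are separated on this side by an arc of length
$s$. Since chords are shorter than arcs,
$$D_{jk}:=\int_{J_j}\int_{J_k}\frac{|dx|\,|dy|}{|x-y|^2}
\ge\int_0^{\mu_j}\!\!\int_0^{\mu_k}\frac{dx\,dy}{(s+x+y)^2}
=-\log(1-\kappa)\ge\kappa .$$
So $\{j,k\}$ occurs with probability at most $4D_{jk}$. By Lemma
\ref{koebe} and (\ref{doug}), the expected cost of the diagonals is at most
$4\sum D_{jk}|z_j-z_k|^2\lesssim a$. The sides cost
$\lesssim\sum r_k^2\lesssim a$.
\end{proof}

\begin{lemma}\label{fans}
There is a triangulation $\Delta'$ with $\cost(\Delta')\lesssim a$ in which
each vertex belongs to at most $15$ triangles.
\end{lemma}

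\begin{proof}
Take $\Delta$ from Lemma \ref{douglas}. Call the earliest vertex of a
triangle its pivot. As the vertices are inserted, the clockwise neighbor of
a given vertex $v$ runs through a sequence $w_1,w_2,\dots$, in which all
terms after $w_1$ are later than $v$. Those triangles $vw_iw_{i+1}$ that
have pivot $v$ therefore form a convex polygon, all of whose other vertices
are joined to $v$ in $\Delta$. We call this polygon a fan with pivot $v$.
The same applies counterclockwise. Counting the initial triangle as one more
fan, we have partitioned the triangles of $\Delta$ into fans.

Apart from the first triangle containing it, a vertex $x$ can fail to be
the pivot of one of its triangles only if the base of that triangle joins
$x$ to an earlier vertex. There are at most two such edges, and each is the
base of at most one triangle. So $x$ lies in at most $2+1+2=5$ fans.

Now retriangulate each fan by a zigzag, so that each of its vertices meets
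at most two diagonals, and hence at most three triangles. Let $\Delta'$ be
the result. A new diagonal $\{x,y\}$ in a fan with pivot $v$ costs at most
$2|z_x-z_v|^2+2|z_y-z_v|^2$. Each edge of $\Delta$ lies in at most two fans,
so $\cost(\Delta')\le9\cost(\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{labels}]
The dual tree of $\Delta'$ has a vertex of degree $3$ for each triangle and
a leaf $\ell_k$ for each side $\{k,k+1\}$. Label each triangle by $z_i$,
where $i$ is any one of its vertices, and label $\ell_k$ by $z_k$. The walk
from $\ell_{k-1}$ to $\ell_k$ passes through the $d_k\le15$ triangles that
contain $k$, and takes $d_k+1$ steps. Note that $\sum(d_k+1)=4\nu-6$.

For $0\le k\le\nu$, let $S_k$ be the largest integer $\le2nk/\nu$ that is
congruent to $\sum_{0\le i<k}(d_i+1)$ modulo $4$. Then $S_0=0$, and
$S_\nu=2n$ because $n$ is odd. Since $S_{k+1}-S_k>2n/\nu-4\ge16$, we can
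write
$$S_{k+1}-S_k=d_k+1+4m_k$$
with integers $m_k\ge0$. Grow a branch from $\ell_k$ by attaching a pair of
new edges to a leaf $m_k$ times, and label all its vertices by $z_k$. Going
around this branch takes $4m_k$ steps. We obtain a trivalent tree with $n$
edges, and we let $U$ be the labeling.

Start the walk at $\ell_{\nu-1}$, just after going around its branch. If
$S_k\le j<S_{k+1}$, then $U(v_j)=z_i$, where $i=k$ or $\{i,k\}$ is an edge
of $\Delta'$. Also $|\pi j/n-\theta_k|\le2\pi/\nu$, so
$|\gamma(\pi j/n)-z_k|\lesssim r_k$. For each $k$ there are boundedly many
such $j$. The sum in the lemma is therefore
$\lesssim\cost(\Delta')+\sum r_k^2\lesssim a$.
\end{proof}

\section{The construction in the plane}\label{plane}

Let $T$ be the true form of the tree in Lemma \ref{labels}, normalized so
that its conformal map $f$ satisfies $f(\zeta)-F(\zeta)\to0$ as
$\zeta\to\infty$. We will show that $T$ satisfies Theorem \ref{area}.

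Let $V(\theta)$ be the periodic function that equals $U(v_j)$ at $\pi j/n$
and is linear between these points, and let $h=V-\gamma$. Put
$e_j=|h(\pi j/n)|$. On the interval $[\pi j/n,\pi(j+1)/n]$,
$$|h|+|h'|/n\lesssim e_j+e_{j+1}+\max|\gamma'|/n,$$
the maximum being taken over that interval. Lemmas \ref{labels} and
\ref{koebe} thus give
\begin{equation}\label{h}
\sup|h|^2+n\int_0^{2\pi}|h|^2\,d\theta
+\frac1n\int_0^{2\pi}|h'|^2\,d\theta\lesssim a .
\end{equation}
For $s\ge0$ define
$$\tilde h(e^{s+i\theta})=\max(0,1-s/\tau)\,h(\theta).$$
By (\ref{h}), $\int_{\D^*}|\nabla\tilde h|^2\lesssim a$. On the unit circle
$F+\tilde h=V$. Since $f$ glues arcs isometrically, $V$ takes equal values
at points that $f$ identifies. Hence
$$u=(F+\tilde h)\circ f^{-1}$$
extends continuously to $\C$. Off $T$ it is locally Lipschitz, with finite
Dirichlet integral on bounded sets. Almost every horizontal or vertical
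line meets the algebraic curve $\{\operatorname{Im}p=0\}\supset T$ in a
finite set. It follows that $u\in W^{1,2}_{\rm loc}(\C)$.

Let $q(w)=u(w)-w$ and $g=\bar\partial q=\bar\partial u$. Then $g$ vanishes
outside $X=\{G_T\le\tau\}$, and $\|g\|_2^2\lesssim a$ by conformal
invariance. Since $q$ tends to $0$ at infinity, it is the Cauchy transform
of $g$, and the Beurling transform is an isometry of $L^2$. So
\begin{equation}\label{cauchy}
q(w)=\frac1\pi\int_X\frac{g(x)}{w-x}\,dA(x)\quad\text{a.e.},\qquad
\|\partial q\|_2^2=\|g\|_2^2\lesssim a .
\end{equation}

\begin{lemma}\label{thin}
We have $A_T(2\tau)\lesssim a$ and $\|g\|_1\lesssim a$. Moreover
$X\subset T[C\sqrt a]$, and every edge of $T$ has diameter
$\lesssim\sqrt a$.
\end{lemma}

\begin{proof}
The map $F$ sends $\{1<|\zeta|<e^{2\tau}\}$ into $\{G_L\le1/n\}$, so its
Dirichlet integral over this annulus is $\lesssim a$. By conformal
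invariance, $\int_{\{G_T\le2\tau\}}|\partial u|^2\lesssim a$. Since
$1=\partial u-\partial q$, (\ref{cauchy}) gives $A_T(2\tau)\lesssim a$. The
other claims follow from the Cauchy--Schwarz inequality and Lemmas
\ref{green} and \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
If $n\le100$, then $\sqrt{A_L(1/n)}\gtrsim\diam L$ by Lemma \ref{green},
and any small trivalent true tree with $n$ edges that meets $L$ will do.
Otherwise take $T$ as above. Its edges were estimated in Lemma \ref{thin}.

We first show that $L$ is close to $T$. Let $z\in L$ and $R=C_1\sqrt a$, and
suppose that $D(z,2R)$ misses $X$. On this disk $u=F\circ f^{-1}$ is
holomorphic and takes no values in $L$. On $\partial D(z,R)$ we have
$|q|\le\|g\|_1/(\pi R)<R$, provided that the absolute constant $C_1$ is
large. By Rouch\'e's theorem $u$ takes the value $z$ in $D(z,R)$, a
contradiction. So $z$ is within $2R$ of $X$, and $\dist(z,T)\lesssim\sqrt a$.

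Next we show that $T$ is close to $L$. Let $w_0\in T$, $\rho=\sqrt a/10$ and
$B=D(w_0,2\rho)$. By Lemma \ref{green}, $2\rho<\capa(L)<\capa(T)$. Thus $T$
is not contained in $\overline B$, and it meets every circle
$\Gamma_r=\partial D(w_0,r)$ with $r\le2\rho$. For almost every $r$,
$$\max_{\Gamma_r}|q|\le\frac1{2\pi r}\int_{\Gamma_r}|q|\,ds
+\int_{\Gamma_r}|\nabla q|\,ds .$$
By (\ref{cauchy}), $\int_B|q|\le4\rho\|g\|_1\lesssim\rho a$ and
$\int_B|\nabla q|\lesssim\rho\sqrt a$. Averaging over $r\in[\rho,2\rho]$, we
find a circle $\Gamma_r$ on which $|q|\lesssim a/\rho+\sqrt a\lesssim\sqrt a$.
Take $w\in T\cap\Gamma_r$. Then $|u(w)-w_0|\lesssim\sqrt a$. But $u(w)$ is a
value of $V=\gamma+h$, so $\dist(u(w),L)\lesssim\sqrt a$ by (\ref{h}) and
Lemma \ref{green}. Hence $\dist(w_0,L)\lesssim\sqrt a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{each}]
For the first inequality, apply Theorem \ref{area} to a continuum $L$ that
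attains $M=M(K,\eps,\delta)$, with an odd $n\ge3$ between $M$ and $M+2$. For
the second, let $T$ be a trivalent true tree with $n$ edges and
$d_H(T,K)\le\eps$. Then $\capa(T)\le2$, so Lemmas \ref{green} and
\ref{local} give $A_T(t/n)\lesssim t$ for $t\le1$. Take $L=T$ and
$t=c\delta^2$.
\end{proof}

\section{The construction on a grid}\label{grid}

We now prove Theorem \ref{main}(a). We need a tree $L$ close to $K$ whose
Green function is not too small, and we will estimate that function by the
classical length--area method. Along a channel of width $2\eps$ and area
$A$, the Green function decays by about $\exp(-\pi A/(4\eps^2))$. Narrower
channels are more expensive, but they can be blocked without leaving
$K[\eps]$, and we will arrange to use few of them.

\begin{lemma}\label{lengtharea}
Let $L$ be a polygonal tree, $\Omega=\widehat\C\setminus L$, and
$z\in\C\setminus L$. Suppose $\rho\ge0$ is a Borel function with
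$\int_\sigma\rho\,ds\ge1$ for every rectifiable crosscut $\sigma$ of $\Omega$
that separates $z$ from $\infty$. Then $G_L(z)\ge\exp(-\pi\int\rho^2)$.
\end{lemma}

\begin{proof}
Map $\Omega$ conformally onto the strip $\{|\operatorname{Im}\xi|<\pi/2\}$,
sending $\infty$ to $0$ and $z$ to $\ell>0$. Then
$G_L(z)=-\log\tanh(\ell/2)\ge e^{-\ell}$. The vertical segments
$\{\operatorname{Re}\xi=s\}$, $0<s<\ell$, correspond to crosscuts that
separate $z$ from $\infty$, and almost all of these are rectifiable. Apply
the Cauchy--Schwarz inequality on each segment and integrate over $s$. This
gives $\ell\le\pi\int\rho^2$.
\end{proof}

It is enough to treat $\eps$ below an absolute threshold, since larger
values are then covered by increasing $C$. Set
$$\delta=\eps^{7/6},\qquad r=\eps-5\delta,\qquad m=\lceil\eps^{-2/3}\rceil .$$
A {\it cell} is a closed square of the grid $\delta\Z^2$. If $L'$ is a
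finite connected union of grid edges, we call the components of
$\C\setminus L'$ its {\it rooms}. The interior of each cell lies in one
room. Two cells belong to the same room exactly when they are joined by a
{\it chain}, that is, a sequence of distinct cells in which consecutive
cells share an edge not contained in $L'$. A room is {\it large} if it has
more than $m$ cells.

\medskip
{\bf Walls:} Let $L_0$ be the union of the boundaries of the cells that
meet $K$. It is connected and lies in $K[2\delta]$. A {\it wall} for $L'$ is
a union $Y\subset K[\eps-\delta]$ of at most $200\eps/\delta$ grid edges,
such that $L'\cup Y$ is connected and has more large rooms than $L'$.
Starting from $L_0$, add walls one at a time for as long as possible. All
the bounded rooms lie in $D(0,2)$, so the process ends after
$\lesssim\delta^{-2}/m$ steps. The final set $L_1$ has no wall. The number
of edges added is
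\begin{equation}\label{walls}
\lesssim\frac\eps\delta\cdot\frac1{\delta^2m}\le\eps^{-11/6}.
\end{equation}

{\bf Doors:} Call two rooms of $L_1$ adjacent if they border a common grid
edge. Moving horizontally, we can reach the unbounded room from any other
room in $\lesssim1/\delta$ steps. Choose a shortest path spanning tree of the
adjacency graph, rooted at the unbounded room. For each bounded room, delete
one open grid edge (a {\it door}) between it and its parent. Let $L$ be what
remains of $L_1$.

When a door is deleted it separates two different complementary components,
so it lies on a cycle. Therefore $L$ is connected. Its complement is
connected too, so $L$ is a tree. It contains all the grid vertices of
$L_0$, and hence
\begin{equation}\label{close}
d_H(L,K)\le\eps-\delta .
\end{equation}

\begin{lemma}\label{centers}
At the center $z$ of any cell,
$$G_L(z)\ge\eta:=\exp\Big(-\frac{\pi|K[\eps]|}{4\eps^2}-C\eps^{-11/6}\Big).$$
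\end{lemma}

\begin{proof}
Let $R_0,\dots,R_k$ be the rooms of $L_1$ along the spanning tree, from the
unbounded room to the room containing $z$. Then $k\lesssim1/\delta$. In each
$R_i$ choose a chain from the entrance door to the exit door. The chain in
$R_0$ comes from infinity instead, and the chain in $R_k$ ends at the cell
of $z$. Joining the centers of these cells gives a polygonal path $\beta$
from $\infty$ to $z$, with $\dist(\beta,L)\ge\delta/2$.

Mark the first $m+1$ and the last $m+1$ cells of each chain. In a shorter
chain mark all the cells, and in $R_0$ mark only the last $m+1$. Let $B$ be
the union of the marked cells and the closed edges of all the walls. There
are $\lesssim m/\delta\lesssim\eps^{-11/6}$ marked cells, so (\ref{walls})
gives $|B[\delta]|\lesssim\delta^2\eps^{-11/6}$. Define
$$\rho=\max\Big(\frac1{2r}{\bf1}_{K[\eps]},\ \frac1\delta{\bf1}_{B[\delta]}\Big).$$
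As $r=\eps(1-5\eps^{1/6})$ and $|K[\eps]|\le4\pi$, we have
$$\int\rho^2\le\frac{|K[\eps]|}{4\eps^2}+C\eps^{-11/6}.$$
It remains to check the hypothesis of Lemma \ref{lengtharea}.

Let $\sigma$ be a rectifiable crosscut that separates $z$ from $\infty$,
with its endpoints included. It meets $\beta$, so its length is at least
$\delta$. If it meets $B$, then it has length at least $\delta$ in
$B[\delta]$, and we are done. Suppose it misses $B$. Then its endpoints are
on $L_0$. If its length is at least $2r$, then its initial and final subarcs
of length $r$ lie in $K[r+2\delta]\subset K[\eps]$, and again we are done.

Suppose finally that $\sigma$ misses $B$ and is shorter than $2r$, so that
$\sigma\subset K[\eps-3\delta]$. We will produce a wall for $L_1$, which is
a contradiction. The path $\beta$ does not meet $\sigma$ while passing
between consecutive marked cells, and this includes its passages through
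doors. Hence, for some $i$, the part of $\beta$ in the chain of $R_i$ begins
and ends on opposite sides of $\sigma$. This chain must have an unmarked
cell. So it has an initial group and a final group of $m+1$ marked cells
each, which miss $\sigma$ and lie on opposite sides of it. (If $i=0$, take
as the initial group the infinite part of the chain far from $\sigma$.)

Let $Y$ be the union of the boundaries of those cells of $R_i$ that meet
$\sigma$. Then $Y\subset K[\eps-\delta]$. We can cut $\sigma$ into at most
$3\eps/\delta$ pieces of length at most $\delta$, each meeting at most $9$
cells. So $Y$ has at most $200\eps/\delta$ edges. Following $\sigma$ from
any one of these cells until it hits $\partial R_i$ shows that $L_1\cup Y$
is connected.

Adding $Y$ changes no room other than $R_i$. Each of the two groups is
still a chain for $L_1\cup Y$, so each lies in a large room. These two
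rooms are different. Indeed, each cell of $R_i$ that meets $\sigma$ has
become a room by itself. A chain between the two groups would avoid such
cells, and would give a path joining the two sides of $\sigma$ without
meeting $\sigma\cup L$. Thus the number of large rooms has increased, and
$Y$ is a wall.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The function $G_L$ is positive and harmonic inside each cell. By Lemma
\ref{centers} and a Harnack chain of length $\lesssim\log(1/\delta)$, we have
$G_L\ge\delta^{C}\eta$ at all points at distance at least $\delta^4$ from
the grid lines. Since $L\subset\overline{D(0,2)}$, the set $\{G_L\le1\}$
lies in $D(0,6)$. The part of this disk within $\delta^4$ of the grid lines
has area $\lesssim\delta^3$. Thus
$$A_L(1/n)\lesssim\delta^3\qquad\text{whenever } n>\delta^{-C}/\eta .$$
The condition on $n$ follows from the hypothesis of the theorem, if the
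constant there is large enough.

For small $\eps$, Theorem \ref{area} now gives a trivalent true tree $T$
with $n$ edges, each of diameter at most $\delta/2$, such that
$d_H(T,L)\le\delta/2$. Every edge has an endpoint of degree $3$, and these
vertices are the critical points of the Shabat polynomial. By
(\ref{close}), both $T$ and the set of critical points are within $\eps$ of
$K$.
\end{proof}

\section{The spiral and the disk}\label{lower}

We use the following estimate of Beurling \cite[Theorem IV.5.2]{GM}. Let
$O$ be a simply connected domain, let $E$ be an arc of its boundary (in the
sense of prime ends), and let $\sigma$ be an arc in $O$ from $z$ to
$\partial O$. If $\lambda$ is the extremal distance from $\sigma$ to $E$ in
$O\setminus\sigma$, then harmonic measure satisfies
\begin{equation}\label{beurling}
\omega(z,E,O)\le\frac8\pi e^{-\pi\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
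Again we may assume that $\eps$ is small. Let $b=\eps(1+\eps)/\pi$ and
$$K=\{b\theta e^{i\theta}:0\le\theta\le1/b\}.$$
The turns of this spiral are slightly more than $2\eps$ apart. Let
$T=p^{-1}([-1,1])$ be any true tree with $d_H(T,K)\le\eps$, and let
$n=\deg p$. We show that $T$ must wind along $K$, that this makes $G_T$
very small near the origin, and that $nG_T$ cannot be small there.

The multivalued function $H(z)=\arg z-|z|/b$ takes values in $2\pi\Z$ on
$K\setminus\{0\}$. For $|z|\ge\sqrt\eps/2$,
$$|\nabla H|=(b^{-2}+|z|^{-2})^{1/2}\le\frac{1+2b^2/\eps}b
<\frac{1+\eps}b=\frac\pi\eps .$$
So $H$ omits $\pi+2\pi\Z$ on $T\cap\{|z|\ge\sqrt\eps\}$. Along any arc in
this set there is therefore a continuous branch of $H$ with $|H|<\pi$.

Put $R_0=40\sqrt\eps$ and $R_1=1-\eps$. The tree $T$ contains an arc
$\Lambda$ that starts in $\{|z|\le\eps\}$ and ends when it first reaches
$\{|z|=R_1\}$. Let $\Lambda'$ be a subarc of $\Lambda$ that is a crosscut of
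$\mathcal A=\{R_0<|z|<R_1\}$ joining the two boundary circles. The domain
$\mathcal A\setminus\Lambda'$ lifts to the region between two consecutive
lifts of $\Lambda'$. Hence it carries a branch $\theta$ of $\arg z$ with
$$-\pi<\theta-|z|/b<3\pi .$$
The function $\Psi=b\theta^2/2$ satisfies $|\nabla\Psi|\le1+3\pi b/|z|$, so
$$\int_{\mathcal A\setminus\Lambda'}|\nabla\Psi|^2\le\pi+C\eps .$$
Along any curve in $\mathcal A\setminus\Lambda'$ from the inner circle to
the outer circle, $\Psi$ increases by at least
$$\frac{(R_1-\pi b)^2-(R_0+3\pi b)^2}{2b}\ge\frac{1-C\eps}{2b}.$$
Using the metric $|\nabla\Psi|$, we see that the extremal distance between
the two circles in $\mathcal A\setminus\Lambda'$ is at least
$$\frac{(1-C\eps)^2}{4b^2(\pi+C\eps)}\ge\frac\pi{4\eps^2}-\frac C\eps .$$

Apply (\ref{beurling}) in $O=D(0,R_1)\setminus\Lambda$, with $E$ the outer
circle, $|z|<R_0$, and $\sigma$ a segment from $z$ to $\Lambda$ inside
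$D(0,R_0)$. Every curve in $O$ from $\sigma$ to $E$ crosses
$\mathcal A\setminus\Lambda'$. The function $G_T$ is subharmonic and
vanishes on $\Lambda$. It is $\lesssim1$ on $E$, because $T\subset D(0,2)$
and $\capa(T)\ge1/8$. Therefore
\begin{equation}\label{tiny}
G_T\le\exp\Big(-\frac{\pi^2}{4\eps^2}+\frac C\eps\Big)
\quad\text{on }D(0,R_0).
\end{equation}

To finish, it is enough to show that $nG_T>1$ somewhere in $D(0,R_0)$.
Suppose not. By (\ref{ellipse}), $p$ maps this disk into
$\E_1\subset D(0,1.6)$. Replacing $p$ by $-p$ if necessary, we may assume
that $p(0)\in\E_1^+\subset D(1,1.6)$. By Schwarz's lemma,
$|p-p(0)|\le0.32$ on $D(0,4\sqrt\eps)$. Thus $p$ maps this smaller disk into
$D(1,2)$, and so the disk lies in $W_v$ for a single vertex $v$.

The map $\phi=\psi_v^{-1}$ is univalent on $D(0,4\sqrt\eps)$, so
$|\phi'|\asymp|\phi'(0)|$ on $\{|z|\le2\sqrt\eps\}$. Let $\Lambda''$ be a
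subarc of $\Lambda$ that lies in $\{\sqrt\eps\le|z|\le2\sqrt\eps\}$ and joins
its boundary circles. Then $\phi(\Lambda'')$ is a simple arc in a finite
union of radii. Whatever the degree of $v$, it consists of at most two
segments, and so its length is at most twice its diameter. It follows that
$\Lambda''$ has length $\lesssim\sqrt\eps$. On the other hand, $H$ changes by
less than $2\pi$ along $\Lambda''$, so $\arg z$ changes by at least
$\sqrt\eps/b-2\pi$. The length of $\Lambda''$ is then at least
$\sqrt\eps(\sqrt\eps/b-2\pi)$, which tends to $\pi$ as $\eps\to0$. This
contradiction, together with (\ref{tiny}), proves part (b).
\end{proof}

The limits in Theorem \ref{main} follow from (a) and (b), since
$N\le N_3$ and $|K[\eps]|\le\pi(1+\eps)^2$.

We end by justifying the remark about the disk that follows Theorem
\ref{each}. The tree of $2z^m-1$ is within $\pi/m$ of $\overline\D$, so
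$N(\overline\D,\eps)\lesssim1/\eps$. Now let $\eps$ be small, and let $L$ be
any continuum with $d_H(L,\overline\D)\le\eps$. By Beurling's projection
theorem, Brownian motion started at $z\in\D$ hits $L$ before leaving
$D(z,2\eps)$ with probability at least $c$. Hence, for $R<1$,
$$\max_{|z|\le R}G_L\le(1-c)\max_{|z|\le R+2\eps}G_L .$$
Iterating gives $G_L\lesssim e^{-c/\eps}$ on $D(0,1/2)$. Since this disk has
area $\pi/4$, we get $M(\overline\D,\eps,\eps)\gtrsim e^{c/\eps}$. By Theorem
\ref{each}, $N_3(\overline\D,\eps)\gtrsim\eps^2e^{c/\eps}$. Thus vertices of
high degree can save an exponential factor for particular continua,
although by Theorem \ref{main} they do not change the worst case rate.

\end{document}
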